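\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\kk}{\Bbbk}
\newcommand{\up}{\mathcal{U}}
\newcommand{\low}{\mathcal{L}}
\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\pfpart}[1]{\smallskip\noindent{\it #1.}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title[Invariants of flat 2-bundles via Heegaard spines]{Quantum invariants of flat 2-bundles\\ via Heegaard spines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K16, 57K31, 18G45, 16T05}

\begin{abstract}
Given a crossed module $\chi$ and an involutory Hopf $\chi$-coalgebra, S\"ozer and Virelizier defined an invariant of closed 3-manifolds equipped with a map to $B\chi$, that is, with a flat 2-bundle. We give a short proof of its invariance. The scalar in question does not change when an unknotted edge is added to the spine of a Heegaard splitting. A spine and a parallel copy of it can be enlarged in this way to the same graph, and this yields homotopy invariance without any computation. The proof uses no taut identities, no gauge transformations, and no colored Reidemeister-Singer theorem.
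\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kuperberg \cite{Ku} showed that contracting the structure tensors of an involutory Hopf algebra along a Heegaard diagram produces an invariant of 3-manifolds. Virelizier \cite{Vi2} extended this invariant to flat bundles by grading the Hopf algebra over a group. S\"ozer and Virelizier \cite{SV2} then replaced the group with a crossed module $\chi\co E\to H$. From an involutory Hopf $\chi$-coalgebra $A$ of finite type, they obtained an invariant
$$
K_A(M,g)\in\kk
$$
of closed oriented 3-manifolds $M$ equipped with a homotopy class $g$ of maps $M\to B\chi$. Such classes classify flat principal 2-bundles over $M$, see \cite{BS,SV2}. Recently Bridges~\cite{Br} carried the construction over to colored trisection diagrams of 4-manifolds and recovered $K_A$ in that framework. The purpose of this paper is to give a simpler proof of the invariance of $K_A$, which is \cite[Theorem~5.1]{SV2} and Theorem~\ref{thm-main} below.

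The proof in \cite{SV2} has three stages. Homotopy classes of maps are first identified with the orbits of a gauge group acting on those labelings of a Heegaard diagram which satisfy the taut identities. Next comes a colored Reidemeister-Singer theorem: eight kinds of moves are lifted to labelings, and the generators of the gauge group are written as sequences of these moves. Lastly the scalar is checked against each move.

We work instead with an actual map $f\co M\to B\chi$ and with the graph $\Gamma\subset M$ dual to the upper circles of the diagram, called its spine. The scalar depends only on $\Gamma$ and~$f$ (Lemma~\ref{lem-lower}), and the defining identity of the integral shows that it is unchanged when an unknotted edge is added to $\Gamma$ (Lemma~\ref{lem-expansion}). The main observation is that \emph{this one operation also accounts for all homotopies of $f$} (Lemma~\ref{lem-homotopy}). Indeed, the cylinder $\Gamma\times[0,1]$ embeds in $M$, and its 1-skeleton is obtained from either end by adding unknotted edges. Given two homotopic maps, there is a third one which agrees with the first on one end and with the second on the other end. So the two maps give the same scalar. Stabilizations, slides of upper circles, and reversals of upper circles reduce to the same operation. Thus the first two stages above are not needed, and the third is shortened. The only substantial result that we quote is the classical Reidemeister-Singer theorem. In particular, the integrals are constructed directly, without the theory of (co)semisimplicity.

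Several ingredients come from earlier work. The description of the integrals by traces is due to Kuperberg \cite{Ku} and, in the graded case, to Virelizier \cite{Vi2}. The identities of Lemma~\ref{lem-pe} and their use in Lemma~\ref{lem-lower} are those of \cite{Ku,SV2}; we include their proofs. Evaluating curves on the boundary of a fixed handlebody as a first step is the approach of Costantino, Geer, Patureau-Mirand, and Turaev \cite{CGPT}, and Lemma~\ref{lem-expansion} is an analogue of handle cancellation in the chain mail of Roberts \cite{Ro}. Realizing gauge transformations by local moves, one generator at a time, is a standard device in homotopy quantum field theory \cite{Tu,TV,SV2}. What we add is the cylinder argument, which treats a whole homotopy at once and never computes its effect on labels.

Section~\ref{sect-spines} contains the topological preliminaries and Section~\ref{sect-Hopf} the algebraic ones. In Section~\ref{sect-invariant}, we define $K_A$ and prove its invariance.

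Everywhere below, $\kk$ is a field and 3-manifolds are closed, connected, and oriented. As is usual in dimension 3, we pass freely between the smooth and piecewise linear categories. Graphs are finite and piecewise linearly embedded, have oriented edges, and may have loops and multiple edges. The vertex set of a graph $\Gamma$ is denoted by $\Gamma^0$, and the reverse of a path $\gamma$ by $\bar\gamma$.

\section{Spines and colored Heegaard diagrams}\label{sect-spines}

In this section, $M$ is a 3-manifold. We describe the Heegaard diagrams of $M$ through their spines, read their labels off maps, and put the Reidemeister-Singer theorem in the form that we need.

\subsection{Crossed modules and crossed manifolds}
A \emph{crossed module} consists of a group homomorphism $\chi\co E\to H$ and a left action $(x,e)\mapsto{}^xe$ of $H$ on $E$ by automorphisms, subject to $\chi({}^xe)=x\chi(e)x^{-1}$ and ${}^{\chi(e_1)}e_2=e_1e_2e_1^{-1}$. We fix one; the groups $E$ and $H$ may be infinite. Its classifying space $B\chi$ is a CW-complex with a single vertex $*$. It has a subcomplex $BH$, containing the 1-skeleton, such that $\chi$ is the boundary map
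$$
E=\pi_2(B\chi,BH,*)\longrightarrow\pi_1(BH,*)=H
$$
with the usual action of $\pi_1$, see \cite{BH}.

A \emph{$\chi$-manifold} is a 3-manifold $M$ with a homotopy class $g$ of maps $M\to B\chi$. An \emph{equivalence} of $\chi$-manifolds is an orientation preserving diffeomorphism which matches the homotopy classes.

\subsection{Spines and Heegaard diagrams}
Let $\Gamma\subset M$ be a connected graph. Thickening its vertices to 0-handles and its edges to 1-handles gives a regular neighborhood~$V$, unique up to an ambient isotopy fixing $\Gamma$. We call $\Gamma$ a \emph{spine} if $W=\overline{M\setminus V}$ is a handlebody, and then set $\Sigma=\partial W$. Each edge $u$ has a meridian on $\Sigma$, also denoted by $u$. These meridians form the set $\up$ of \emph{upper circles}. A crossing of an oriented curve $\gamma\subset\Sigma$ with the circle $u$ is \emph{positive} if $\gamma$ runs in the direction of the edge $u$, and \emph{negative} otherwise. We orient the circle $u$ so that it passes from the left of $\gamma$ to its right at a positive crossing.

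A \emph{disk system} of a handlebody is a finite set of disjoint properly embedded disks which cut it into balls. Choose a disk system of $W$ whose boundary is transverse to $\up$. Give each boundary circle an orientation and a basepoint off the upper circles. These circles form the set $\low$ of \emph{lower circles}, and $D=(\Sigma,\up,\low)$ is a \emph{Heegaard diagram of $M$ with spine $\Gamma$}.

Every oriented pointed Heegaard diagram of $M$ in the generalized sense of \cite{Ku,SV2} arises in this way: its upper circles bound a disk system of the upper handlebody, and $\Gamma$ is the graph dual to this system.

\subsection{Labelings}\label{sect-labelings}
A map $f\co M\to B\chi$ is \emph{adapted} to a graph $\Gamma\subset M$ if $f(\Gamma)\subset BH$ and $f(\Gamma^0)\subset\{*\}$. By cellular approximation and homotopy extension, a map adapted to a (possibly empty) subgraph of $\Gamma$ is homotopic, relative to that subgraph, to a map adapted to $\Gamma$.

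Let $D$ be a Heegaard diagram with spine $\Gamma$ and let $f$ be adapted to $\Gamma$. The restriction of $f$ to an edge $u$ defines $\alpha(u)\in\pi_1(BH,*)=H$. If a path $\gamma$ on $\Sigma$, with endpoints off the upper circles, crosses $u_1,\dots,u_n$ in turn with signs $\nu_1,\dots,\nu_n$, we set
$$
\alpha(\gamma)=\alpha(u_1)^{\nu_1}\cdots\alpha(u_n)^{\nu_n}.
$$

Now let $l$ be a loop on $\Sigma$ which is nullhomotopic in $W$ and is based at a point $b$ off the upper circles. Since $\pi_2(W)=0$, it is the boundary of a unique class in $\pi_2(W,\Sigma,b)$. The cocores of the 1-handles cut $V$ into balls, and the ball containing $b$ contains exactly one vertex $v$. Moving the basepoint inside this ball, we define $\beta(l)$ to be the image of that class under
$$
\pi_2(W,\Sigma,b)\to\pi_2(M,V,b)\cong\pi_2(M,V,v)\cong\pi_2(M,\Gamma,v)\xrightarrow{f_*}E.
$$
Clearly $\beta(l)$ depends only on the class of $l$ in $\pi_1(\Sigma,b)$. The above maps are homomorphisms compatible with boundaries and with the action of paths, and so
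\begin{equation}\label{eq-beta}
\chi(\beta(l))=\alpha(l),\qquad \beta(l_1l_2)=\beta(l_1)\beta(l_2),\qquad \beta(\gamma\, l\,\bar\gamma)={}^{\alpha(\gamma)}\beta(l).
\end{equation}
Both $\alpha$ and $\beta$ depend only on the homotopy class of $f$ relative to $\Gamma$.

A \emph{$\chi$-Heegaard diagram} of a $\chi$-manifold $(M,g)$ is a Heegaard diagram of $M$ together with the labels $\alpha\co\up\to H$ and $\beta\co\low\to E$ defined by some map $f\in g$ adapted to its spine.

\subsection{Remark}
These are the $\chi$-Heegaard diagrams of $(M,g)$ considered in \cite{SV2}. There a labeling is any pair $(\alpha,\beta)$ satisfying $\chi(\beta(l))=\alpha(l)$ and the taut identities. Such a pair is induced by an adapted map, built cell by cell: $\alpha$ prescribes the map on $\Gamma$, $\beta$ prescribes it on the 2-cells, and the taut identities say that the boundaries of the 3-cells become trivial in $\pi_2(B\chi)\subset E$. The homotopy class attached to $(\alpha,\beta)$ in \cite{SV2}, following \cite{BH}, is the class of this map.

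\subsection{Expansions}
Let $\Gamma$ be a spine and let $\Gamma^+\subset M$ be a graph obtained by adding to $\Gamma$ one edge $u$, with either orientation. We say that $\Gamma^+$ is an \emph{expansion} of $\Gamma$ in the following two cases:
\begin{itemize}
\item $u$ is a \emph{whisker}, that is, it joins a vertex of $\Gamma$ to a new vertex;
\item $u$ is a \emph{free side}, that is, its ends are vertices of $\Gamma$ and there is a 2-cell, with interior embedded in $M\setminus\Gamma^+$, whose boundary is an edge path in $\Gamma^+$ passing through $u$ exactly once.
\end{itemize}

\begin{lem}\label{lem-diagrams}
An expansion $\Gamma^+$ of a spine $\Gamma$ is a spine. Moreover, $\Gamma$ has a diagram which becomes a diagram with spine $\Gamma^+$ when its lower disks are kept and one adds:
\begin{itemize}
\item for a whisker, an upper circle $u$ meeting no lower circle;
\item for a free side, an upper circle $u$ and a lower circle $l$, such that $u$ meets $l$ once and meets no other lower circle.
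\end{itemize}
\end{lem}

\begin{proof}
Let $W^+\subset W$ be the exterior of $\Gamma^+$. For a whisker, let $N$ be the union of the two new handles. For a free side, the 2-cell meets $W^+$ in a disk $\delta$ whose boundary $l$ crosses $u$ once; let $N$ be the union of the new 1-handle with a thickening of $\delta$. In both cases $N\subset W$ is a ball which meets $\partial W$ in a disk. So a disk system of $W$ can be isotoped off $N$, and it then cuts $\overline{W\setminus N}$ into balls. Now $\overline{W\setminus N}$ is $W^+$ in the first case, and is $W^+$ cut along $\delta$ in the second.
\end{proof}

\subsection{The Reidemeister-Singer theorem}
A disk in a disk system is \emph{trivial} if its boundary bounds a disk in the boundary surface which misses the other disks. To \emph{slide} a disk over another one is to replace it with its band sum with a parallel copy of the other. We use the classical theorem of Reidemeister \cite{Re} and Singer \cite{Si} in the following form.
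\begin{itemize}
\item[(A)] Any two disk systems of a handlebody are related by isotopies, slides, and additions or removals of trivial disks.
\item[(B)] Any two Heegaard splittings $(V,W)$ of $M$ become ambient isotopic after stabilizations.
\end{itemize}
See \cite[Appendix~B]{Bo} for (A) and \cite{La} for (B). Statement (A) is often given for systems which cut the handlebody into a single ball. The general case follows, since a disk with different balls on its two sides becomes trivial after sliding it over all the other disks in the boundary of one of these balls.

\begin{lem}\label{lem-RS}
Any two spines of $M$ are connected by a finite sequence of spines in which each step is an ambient isotopy, the reversal of an edge, an expansion, or the inverse of an expansion.
\end{lem}

\begin{proof}
A stabilization adds to the spine a small loop bounding a disk, and this is an expansion. By (B), we may thus assume that the two spines are dual to two disk systems of the same handlebody $V$, and we apply (A). Adding a trivial disk adds a whisker to the dual graph. Sliding a disk slides an end of one edge $u$ along another edge $w$. This replaces $u$ with an edge $\tilde u$ such that $u,w,\tilde u$ bound a triangle. Both $u$ and $\tilde u$ are free sides of this triangle, so the graph containing both is an expansion of the old spine and of the new one.
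\end{proof}

\section{Hopf crossed module-coalgebras}\label{sect-Hopf}

In this section, we recall the algebraic input from \cite{Vi1,SV1} and prove the identities satisfied by its integrals.

\subsection{Definitions}
A \emph{Hopf $H$-coalgebra} is a family of $\kk$-algebras $A=\{A_x\}_{x\in H}$ with algebra maps $\Delta_{x,y}\co A_{xy}\to A_x\otimes A_y$ and $\varepsilon\co A_1\to\kk$, which are coassociative and counital, and with linear maps $S\co A_{x^{-1}}\to A_x$ such that
\begin{equation}\label{eq-S1}
S(a')a''=\varepsilon(a)1=a'S(a'')\qquad(a\in A_1).
\end{equation}
Here we write $a'\otimes a''$ for a coproduct of $a$, and $a'\otimes a''\otimes a'''$ for an iterated one. An identity without subscripts is asserted in all degrees in which it makes sense. The antipode $S$ preserves units and the counit, and reverses products and coproducts \cite[Lemma~1.1]{Vi1}.

A \emph{Hopf $\chi$-coalgebra} has in addition algebra maps $\phi_e\co A_x\to A_{\chi(e)x}$, for $e\in E$ and $x\in H$, such that $\phi_1=\id$, $\phi_{e_1}\phi_{e_2}=\phi_{e_1e_2}$, and
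\begin{equation}\label{eq-phi}
(\phi_{e_1}\otimes\phi_{e_2})\Delta_{x,y}=\Delta_{\chi(e_1)x,\chi(e_2)y}\,\phi_{e_1\,{}^x e_2}.
\end{equation}

From now on, $A$ is a Hopf $\chi$-coalgebra which is \emph{involutory} ($S^2=\id$) and \emph{of finite type} (each $A_x$ is finite-dimensional), and such that
$$
d=\dim_\kk(A_1)1_\kk\neq0.
$$
The algebras $A_x$ are understood to be nonzero, as they are in \cite{SV2} (see Section~\ref{sect-nonzero}). Applying $S$ to \eqref{eq-S1} gives
\begin{equation}\label{eq-S2}
S(a'')a'=\varepsilon(a)1=a''S(a')\qquad(a\in A_1).
\end{equation}
So reversing all products of $A$, or reversing all coproducts and inverting the degrees, gives again an involutory Hopf $H$-coalgebra.

\subsection{Integrals}\label{sect-integrals}
For $a\in A_x$, let $\lambda(a)\in\kk$ be the trace of left multiplication by $a$ on~$A_x$. Then $\lambda(ab)=\lambda(ba)$, and $\lambda\phi_e=\lambda$ because $\phi_e$ is an algebra isomorphism.

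\begin{lem}\label{lem-integrals}
We have $\lambda(1_x)=d$ for all $x\in H$, and
\begin{equation}\label{eq-int}
a'\lambda(a'')=\lambda(a)1,\qquad \lambda(a')a''=\lambda(a)1.
\end{equation}
Moreover, there is a unique $p\in A_1$ with $\varepsilon(p)=1$ and $ap=\varepsilon(a)p=pa$ for all $a\in A_1$.
\end{lem}

\begin{proof}
Let $a\in A_{xy}$ and let $(r_i)$ be a basis of $A_x$. Define linear maps $P_i\co A_y\to A_{xy}$ and $Q_j\co A_{xy}\to A_y$ by
$$
S(c')\otimes ac''=\sum_i r_i\otimes P_i(c),\qquad b'\otimes b''=\sum_j r_j\otimes Q_j(b),
$$
where the coproducts are $\Delta_{x^{-1},xy}(c)$ and $\Delta_{x,y}(b)$. By \eqref{eq-S2} and \eqref{eq-S1},
\begin{align*}
\sum_{i,j}r_jr_i\otimes Q_jP_i(c)&=a'c''S(c')\otimes a''c'''=a'\otimes a''c,\\
\sum_{i,j}r_jr_i\otimes P_iQ_j(b)&=b'S(b'')\otimes ab'''=1\otimes ab.
\end{align*}
Since $\Tr(Q_jP_i)=\Tr(P_iQ_j)$, we get the first identity of \eqref{eq-int}. Reversing the coproducts gives the second. Applied to $\Delta_{1,x}(1_x)$, the latter reads $d\,1_x=\lambda(1_x)1_x$, whence $\lambda(1_x)=d$.

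Apply this to the involutory Hopf algebra $A_1^*$, graded by the trivial group. Its trace form is evaluation at some $\Lambda\in A_1$, and the identities just proved say that $a\Lambda=\varepsilon(a)\Lambda=\Lambda a$ and $\varepsilon(\Lambda)=d$. Take $p=d^{-1}\Lambda$. Any other solution $q$ satisfies $q=qp=p$.
\end{proof}

The integrals used in \cite{SV2} are $\lambda$ and $\Lambda=dp$. Indeed, $p$ is unique, and so is $\lambda$: if a family of forms $\mu$ satisfies \eqref{eq-int} and $\mu(1_x)=d$, then $d\mu(a)=\mu(a')\lambda(a'')=d\lambda(a)$.

\begin{lem}\label{lem-pe}
The elements $p_e=\phi_e(p)\in A_{\chi(e)}$, where $e\in E$, satisfy:
\begin{enumerate}
\item $\lambda(p_e)=1$;
\item $S(p_e)=p_{e^{-1}}$;
\item if $\chi(e)=xy$ and $\tilde e={}^{x^{-1}}e$, then the flip of $\Delta_{x,y}(p_e)$ is $\Delta_{y,x}(p_{\tilde e})$;
\item the product of $\Delta_{\chi(e_1),\chi(e_2)}(p_{e_1e_2})$ and $1\otimes p_{e_2}$, in either order, is $p_{e_1}\otimes p_{e_2}$.
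\end{enumerate}
\end{lem}

\begin{proof}
(i) $\lambda(p_e)=\lambda(p)$ is the trace of $a\mapsto\varepsilon(a)p$, which is $\varepsilon(p)=1$.

(ii) By \eqref{eq-phi}, $(\phi_{e^{-1}}\otimes\phi_e)\Delta_{1,1}=\Delta_{\chi(e)^{-1},\chi(e)}$. So, by \eqref{eq-S1}, $S\phi_e$ is a right convolution inverse of $\phi_{e^{-1}}\co A_1\to A_{\chi(e)^{-1}}$. As $\phi_{e^{-1}}S$ is a left inverse, the two are equal. It remains to note that $S(p)=p$, by the uniqueness of $p$.

(iii) Put $T=\Delta_{x,x^{-1}}(p)=p'\otimes p''$. For $a\in A_x$,
$$
ap'\otimes p''=a'p'\otimes S(a''')a''p''=p'\otimes S(a)p''.
$$
Write $\Delta_{x^{-1},x}(p)=q'\otimes q''$ and put $\widetilde T=q''\otimes q'$. Then
$$
\widetilde TT=q''p'\otimes q'p''=p'\otimes q'S(q'')p''=T.
$$
Reversing both the products and the coproducts of $A$ turns this identity into $\widetilde TT=\widetilde T$. Hence $T=\widetilde T$. The claim follows because, by \eqref{eq-phi},
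$$
\Delta_{x,y}(p_e)=(\id\otimes\phi_{\tilde e})\Delta_{x,x^{-1}}(p),\qquad
\Delta_{y,x}(p_{\tilde e})=(\phi_{\tilde e}\otimes\id)\Delta_{x^{-1},x}(p).
$$

(iv) The product of $\Delta_{1,1}(p)$ and $1\otimes p$, in either order, is $p\otimes p$. Apply the algebra map $\phi_{e_1}\otimes\phi_{e_2}$ and use \eqref{eq-phi}.
\end{proof}

\section{The invariant of crossed manifolds}\label{sect-invariant}

We keep $A$, $d$, $\lambda$, and $p_e$ from Section~\ref{sect-Hopf}. We first define $K_A$ and state the theorem, and then prove it through three lemmas.

\subsection{Definition of the invariant}\label{sect-def}
Consider a $\chi$-Heegaard diagram $(D,\alpha,\beta)$, where $D=(\Sigma,\up,\low)$ has spine $\Gamma$. A \emph{strand} is an oriented arc or an oriented based circle $\gamma\subset\Sigma$, transverse to the upper circles and with its endpoints or basepoint off them. A \emph{decoration} of $\gamma$ is an element $a\in A_{\alpha(\gamma)}$.

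A finite family of decorated strands, disjoint except possibly at their endpoints, has a \emph{value} in $\kk$, which is multilinear in the decorations and is computed as follows. Suppose that a strand decorated by $a$ crosses $u_1,\dots,u_n$ with signs $\nu_1,\dots,\nu_n$. Form the iterated coproduct of $a$ in
$$
A_{\alpha(u_1)^{\nu_1}}\otimes\cdots\otimes A_{\alpha(u_n)^{\nu_n}}
$$
(the scalar $\varepsilon(a)$ if $n=0$). Put its $i$-th factor at the $i$-th crossing, after applying $S$ to it if $\nu_i=-1$. When this is done for all strands, multiply the elements lying on each upper circle in the order given by its orientation, apply $\lambda$, and take the product of the results. An upper circle with no crossings contributes $\lambda(1)=d$. Since $\lambda(ab)=\lambda(ba)$, no starting point on an upper circle has to be chosen.

Let $Z$ be the value of the family $\low$, each $l\in\low$ being decorated by $p_{\beta(l)}$, and set
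\begin{equation}\label{eq-K}
K_A(D,\alpha,\beta)=d^{\,1-|\Gamma^0|}\,Z.
\end{equation}
This is the scalar of \cite[Section~5.1]{SV2}. There the decorations are $\phi_{\beta(l)}(\Lambda)=d\,p_{\beta(l)}$ and the prefactor is $d^{\,\mathrm{genus}(\Sigma)-|\up|-|\low|}$, and we have $\mathrm{genus}(\Sigma)-|\up|=1-|\Gamma^0|$.

\begin{thm}[S\"ozer-Virelizier]\label{thm-main}
The scalar \eqref{eq-K} takes the same value $K_A(M,g)$ on all $\chi$-Heegaard diagrams of a $\chi$-manifold $(M,g)$. Equivalent $\chi$-manifolds have the same value.
\end{thm}

The proof is completed in Section~\ref{sect-proof}.

\subsection{Remark}\label{sect-nonzero}
The convention $A_x\neq0$ is not an additional hypothesis, since the definition in \cite{SV2} requires $\lambda(1_x)=d$ for every $x\in H$. Nor can it be dropped. If $A_x=0$, then an upper circle labeled by $x$ and having no crossings makes \eqref{eq-K} vanish, whereas the one-point spine of $S^3$ gives $1$.

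\subsection{Changing the lower circles}
The following operations preserve the value of a family of decorated strands.
\begin{itemize}
\item \emph{Cutting}: replace $a$ on $\gamma_1\gamma_2$ with $a'$ on $\gamma_1$ and $a''$ on $\gamma_2$. This is coassociativity and counitality.
\item \emph{Reversing}: replace $a$ on $\gamma$ with $S(a)$ on $\bar\gamma$. Indeed, $S$ reverses coproducts and $S^2=\id$.
\item \emph{Merging}: replace $a$ on $\gamma$ and $b$ on a parallel copy just to its right with $ab$ on~$\gamma$. Indeed, the coproduct is multiplicative. At a negative crossing, the upper circle meets the two strands in the opposite order, which is compensated by the fact that $S$ reverses products.
\item \emph{Erasing}: delete a strand decorated by $1$. Indeed, $\Delta$, $\varepsilon$, and $S$ preserve units.
\end{itemize}

\begin{lem}\label{lem-lower}
For a given spine $\Gamma$ and a given map $f$ adapted to it, the scalar \eqref{eq-K} does not depend on the Heegaard diagram.
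\end{lem}

\begin{proof}
An ambient isotopy fixing $\Gamma$ carries a diagram to one with the same crossings and the same labels. So we may fix $\Sigma$ and $\up$ and vary only $\low$. By (A), it is enough to consider the changes below. In each of them, the new labels are given by \eqref{eq-beta}.

\pfpart{Orientations and basepoints}
Let $l$ have label $e$. Then $\bar l$ has label $e^{-1}$, and we use reversing and Lemma~\ref{lem-pe}(ii). If $l=\gamma_1\gamma_2$ and $x=\alpha(\gamma_1)$, then $\gamma_2\gamma_1$ has label ${}^{x^{-1}}e$, and we use cutting and Lemma~\ref{lem-pe}(iii).

\pfpart{Isotopies}
A generic isotopy changes the crossings only by creating or removing bigons, and we may take the basepoints away from a given bigon. Cut out a short piece of the lower circle containing its two crossings. A decoration $a\in A_1$ of this piece puts two adjacent factors on the upper circle, and their product is $\varepsilon(a)1$ by \eqref{eq-S1} or \eqref{eq-S2}. So the piece contributes as if it had no crossings.

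\pfpart{Slides}
Slide $l_1$ over $l_2$. By the previous cases, we may assume that the band misses the upper circles and joins the basepoints, and that the new circle is $l_1$ followed by a parallel copy of $l_2$. Its label is $e_1e_2$, where $e_i=\beta(l_i)$. Cut it into these two parts and merge the second one with $l_2$. By Lemma~\ref{lem-pe}(iv), what remains is $p_{e_1}$ on $l_1$ and $p_{e_2}$ on $l_2$.

\pfpart{Trivial disks}
After an isotopy, the boundary of a trivial disk has no crossings. It is nullhomotopic in $\Sigma$, so its label is $1$ and it contributes $\varepsilon(p)=1$.
\end{proof}

We can therefore denote the scalar \eqref{eq-K} by $K(\Gamma,f)$. By construction, it depends only on the homotopy class of $f$ \emph{relative to $\Gamma$}, and
\begin{equation}\label{eq-nat}
K\bigl(h(\Gamma),fh^{-1}\bigr)=K(\Gamma,f)
\end{equation}
for every orientation preserving diffeomorphism $h$ from $M$ to a 3-manifold.

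\subsection{Adding an edge}
Since the lower circles can now be chosen freely, the next step is immediate.

\begin{lem}\label{lem-expansion}
If $\Gamma^+$ is an expansion of a spine $\Gamma$ and $f$ is adapted to $\Gamma^+$, then $K(\Gamma^+,f)=K(\Gamma,f)$.
\end{lem}

\begin{proof}
Use the diagrams of Lemma~\ref{lem-diagrams}. The old circles keep their labels, since the old edges, the old lower disks, and $f$ are unchanged. For a whisker, the circle $u$ contributes $\lambda(1)=d$ and the new vertex contributes $d^{-1}$.

For a free side, orient and base $l$ so that its crossing with $u$ is positive and comes first. Let $q=p_{\beta(l)}$ and cut $l$ just after this crossing. Then $u$ contributes $\lambda(q')$ and the rest of $l$ is decorated by $q''$. By \eqref{eq-int} and Lemma~\ref{lem-pe}(i),
$$
\lambda(q')q''=\lambda(q)1=1.
$$
So the rest of $l$ can be erased, which leaves $K(\Gamma,f)$.
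\end{proof}

\subsection{Changing the map}
We come to the main step. In the next lemma, the homotopy is arbitrary: it need not preserve adaptedness.

\begin{lem}\label{lem-homotopy}
Let $\Gamma_0$ and $\Gamma_1$ be spines of $M$ which are ambient isotopic as unoriented graphs. If $f_0$ and $f_1$ are homotopic maps adapted to $\Gamma_0$ and $\Gamma_1$ respectively, then $K(\Gamma_0,f_0)=K(\Gamma_1,f_1)$.
\end{lem}

\begin{proof}
Thicken $\Gamma_0$ to an oriented surface in $M$, using a disk for each vertex and a band for each edge. Pushing $\Gamma_0$ off this surface in the normal direction gives an embedded cylinder $\Gamma_0\times[0,1]\subset M$ whose bottom is $\Gamma_0$ and whose top is ambient isotopic to $\Gamma_0$. Applying \eqref{eq-nat} to $(\Gamma_1,f_1)$ with $h$ isotopic to the identity, we may assume that the top is $\Gamma_1$. Let
$$
G=\Gamma_0\cup\Gamma_1\cup\bigl(\Gamma_0^0\times[0,1]\bigr)
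$$
be the 1-skeleton of the cylinder, with the vertical edges oriented arbitrarily:
\begin{center}
\begin{tikzpicture}[scale=.9]
\fill[gray!15] (0,0) rectangle (4.8,1.1);
\draw[very thick] (-.4,0)--(5.2,0);
\draw[very thick] (-.4,1.1)--(5.2,1.1);
\foreach \x in {0,1.6,3.2,4.8}{
  \draw (\x,0)--(\x,1.1);
  \fill (\x,0) circle (2pt);
  \fill (\x,1.1) circle (2pt);
}
\node[left] at (-.5,0) {$\Gamma_0$};
\node[left] at (-.5,1.1) {$\Gamma_1$};
\node[right] at (5.3,0) {$f=f_0$};
\node[right] at (5.3,1.1) {$f=f_1$};
\end{tikzpicture}
\end{center}
The graph $G$ is obtained from $\Gamma_0$ by expansions. First add the vertical edges, which are whiskers. Then add the edges $u\times\{1\}$ one at a time, each being a free side of the square $u\times[0,1]$. Symmetrically, $G$ is obtained from $\Gamma_1$ by expansions.

Let $(f_t)_{t\in[0,1]}$ be a homotopy from $f_0$ to $f_1$. Choose a continuous function $\tau\co M\to[0,1]$ equal to $0$ on $\Gamma_0$ and to $1$ on $\Gamma_1$, and set
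$$
f(m)=f_{\tau(m)}(m).
$$
For $i=0,1$, deforming $\tau$ linearly to the constant $i$ shows that $f$ is homotopic to $f_i$ relative to $\Gamma_i$. After a further homotopy relative to $\Gamma_0\cup\Gamma_1$, the map $f$ is adapted to $G$ (see Section~\ref{sect-labelings}). Lemma~\ref{lem-expansion} now gives
\[
K(\Gamma_0,f_0)=K(\Gamma_0,f)=K(G,f)=K(\Gamma_1,f)=K(\Gamma_1,f_1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref*{thm-main}}\label{sect-proof}
By Lemma~\ref{lem-lower}, the scalar of a $\chi$-Heegaard diagram of $(M,g)$ is $K(\Gamma,f)$, where $\Gamma$ is its spine and $f\in g$ is a map defining its labels. Every spine admits an adapted map in $g$. By Lemma~\ref{lem-homotopy}, $K(\Gamma,f)$ does not depend on the choice of this map, and it is preserved by ambient isotopies of $\Gamma$ and by reversals of edges. By Lemma~\ref{lem-expansion}, it is preserved by expansions. By Lemma~\ref{lem-RS}, it is therefore the same for all spines of $M$. This proves the first assertion, and the second follows from \eqref{eq-nat}.\qed

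\end{document}
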